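\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Multiply imprimitive characters]{On the multiply imprimitive characters of finite quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

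\begin{abstract}
An irreducible character of a finite group is multiply imprimitive if one of its multiples is induced from a proper subgroup. We classify these characters for all but finitely many quasisimple groups. For a large simple group they are exactly the imprimitive characters. This answers a question of Le, Moori and Tong-Viet, up to finitely many groups. For large covering groups there is exactly one further family, formed by spin characters of alternating groups labeled by sums of two staircases.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Throughout, characters are complex characters of finite groups. A character $\chi\in\Irr(G)$ is \emph{multiply imprimitive}, or an \emph{m.i character}, if $\lambda^G=m\chi$ for some proper subgroup $H,$ some $\lambda\in\Irr(H)$ and some $m\geq 1.$ It is \emph{imprimitive} if one can take $m=1,$ and \emph{primitive} otherwise. Extending Taketa's theorem on $M$-groups and a theorem of K\"onig \cite{Konig}, Le, Moori and Tong-Viet \cite{LMT} proved that a group is solvable if all its nonlinear irreducible characters are m.i. Their proof exhibits, in each nonabelian simple group, one suitable character which is not m.i, and along the way they decide when the Steinberg character is m.i. In their last section they ask for a classification of all m.i characters of simple groups.

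For $m=1$ the answer is known for every quasisimple group. It is due to Djokovi\'c and Malzan \cite{DjM} for alternating groups, to Nett and Noeske \cite{NN} for their covers, and to Hiss, Husen and Magaard \cite{HHM} and Hiss and Magaard \cite{HM} for the remaining groups. In that case $|G:H|$ divides $\chi(1),$ so $H$ is very large. For general $m$ the degree equation gives no such restriction. The case where $H$ is nilpotent was treated by Halasi, Mar\'oti, Navarro and Tiep \cite[Theorem 3.1]{HMNT}.

Here we solve the problem for all sufficiently large quasisimple groups. By transitivity of induction, we may take $H$ to be maximal. Let $\delta_r=(r,r-1,\dots,1),$ and add partitions part by part. Recall that the faithful irreducible characters of $2.\Alt_n$ are labeled by the partitions of $n$ into distinct parts. A \emph{bisection} is a partition of a set into two halves of equal size. The main result is the following.

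\begin{theorem}\label{th1}
There is an absolute constant $N$ with the following property. Let $G$ be a quasisimple group with $|G|>N,$ let $H$ be a maximal subgroup of $G,$ and suppose that $\lambda^G=m\chi$ with $\lambda\in\Irr(H)$ and $\chi\in\Irr(G).$ Then one of the following holds.
\begin{enumerate}
\item $G$ is of Lie type in characteristic $p,$ $H$ is parabolic, $O_p(H)\leq\Ker(\lambda)$ and $m=1.$
\item $G/Z(G)\cong\Alt_n,$ $Z(G)\leq\Ker(\chi)$ and $m=1.$ Either $n=a^2+1,$ $H$ is a point stabilizer and $\chi$ is labeled by $(a+1,a^{a-1});$ or $n=2k,$ $H$ is the stabilizer of a bisection and $\chi$ is labeled by $(k+1,1^{k-1}).$
\item $G\cong 2.\Alt_n,$ and $\chi$ is faithful and labeled by $\delta_r+\delta_s,$ where $r>s\geq 1$ and $n-r$ is odd. Here $H$ is the stabilizer of a set of size $s(s+1)/2$ and $m=2^{\lfloor s/2\rfloor}.$
\item $G\cong 2.\Alt_n,$ and $\chi$ is faithful and labeled by $\delta_r+\delta_r.$ Here $H$ is the stabilizer of a bisection and $m=2^{\lfloor (r-1)/2\rfloor}.$
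\end{enumerate}
Conversely, every triple $(H,\chi,m)$ in $(2)$--$(4)$ occurs.
\end{theorem}

The characters in $(1)$ are the irreducible Harish-Chandra induced characters, and these are listed in \cite{HHM,HM}. So Theorem \ref{th1} is a full classification for $|G|>N,$ and it has the following consequence.

\begin{corollary}\label{cor1}
An irreducible character of a nonabelian simple group of order greater than $N$ is m.i if and only if it is imprimitive. The primitive m.i characters of quasisimple groups of order greater than $N$ are exactly those in Theorem \ref{th1}$(3)$ with $s\geq 2$ and those in Theorem \ref{th1}$(4).$
\end{corollary}

In particular, the least multiple of an m.i character which is induced can be arbitrarily large for quasisimple groups. For alternating groups and their covers our proof works for all $n\geq 17.$ We do not compute $N,$ and we do not treat the finitely many remaining groups, which include the sporadic groups.

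For groups of Lie type the methods give two further results. In the first, $q$ is the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus.

\begin{theorem}\label{th2}
For every $l$ there are $c,\epsilon>0$ with the following property. Let $\bG$ be a simply connected simple algebraic group of rank $l$ with a Steinberg endomorphism $F$ such that $G=\bG^F$ is quasisimple. If $H$ is a non-parabolic maximal subgroup of $G$ and $\lambda\in\Irr(H),$ then $\lambda^G$ has at least $cq^{\epsilon}$ distinct irreducible constituents.
\end{theorem}

\begin{theorem}\label{th3}
Let $X$ be an almost simple group whose socle $S$ is of Lie type and has order greater than $N.$ Let $H$ be a maximal subgroup of $X$ not containing $S.$ If some character of $H$ induces to a multiple of an irreducible character of $X,$ then $H\cap S$ is a parabolic subgroup of $S.$
\end{theorem}

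Section \ref{general} contains a vanishing condition on the cosets of $H$ which does not involve $m.$ In Section \ref{Lie} we treat parabolic subgroups, and we prove Theorem \ref{th2} by showing that the values of $\lambda^G$ on generic semisimple elements predict the wrong degree. The vanishing condition is applied to root elements of classical groups in Section \ref{classical} and to $3$-cycles in Section \ref{alternating}. The proofs are completed in Section \ref{final}. They do not use the known classification for $m=1.$

\medskip
\noindent{\bf Notation.} A character of $G$ is \emph{homogeneous} if it is a multiple of an irreducible character, and \emph{weakly homogeneous} if its irreducible constituents lie in one $\Aut(G)$-orbit. Algebraic groups are written in boldface, and $K=\bK^F.$ For a linear map $h$ on $V$ we put $[V,h]=(h-1)V.$ Our notation for classical groups and their subgroups is that of \cite{KL}.

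\section{Reduction to a vanishing condition}\label{general}

From now on $\lambda\in\Irr(H)$ is afforded by a module $M.$ A maximal subgroup of a quasisimple group contains the center, so we may always inflate $\lambda$ and $\chi$ and work in a covering group.

\begin{lemma}\label{coset}
Let $\cD$ be a normal subset of $G.$ Suppose that $\lambda^G$ is homogeneous, or that $\lambda^G$ is weakly homogeneous and $\cD$ is $\Aut(G)$-invariant. Then for every $g\in G\setminus H,$ the element $\sum_{x\in\cD\cap gH}g^{-1}x$ of $\mathbb{C}H$ annihilates $M.$

In particular, if $g\in\cD\setminus H,$ then no nonzero vector of $M$ is fixed by all these elements $g^{-1}x,$ and so $\cD\cap gH\neq\{g\}.$
\end{lemma}

\begin{proof}
The sum of the elements of $\cD$ acts by the same scalar on every irreducible constituent of $\mathbb{C}G\otimes_{\mathbb{C}H}M.$ So it maps $1\otimes v$ into $1\otimes M.$ The component of the image in $g\otimes M$ is $g\otimes\sum_{x\in\cD\cap gH}g^{-1}xv,$ which must therefore be zero.
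\end{proof}

We also need the well known uncertainty principle for abelian groups.

\begin{lemma}\label{uncertainty}
Let $f\neq 0$ be a linear combination of at most $k$ linear characters of a finite abelian group $T.$ Then $f$ is nonzero on at least $|T|/k$ elements.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and orthogonality,
\[\max|f|^2\leq k(f,f)\leq k\,\frac{|\mathrm{supp}(f)|}{|T|}\max|f|^2.\qedhere\]
\end{proof}

\section{Finite groups of Lie type}\label{Lie}

In this section $\bG$ is a simply connected simple algebraic group in characteristic $p,$ and $G=\bG^F$ is quasisimple. The first result holds for all ranks and all $q.$

\begin{proposition}\label{parabolic}
Let $H$ be a proper parabolic subgroup of $G$ and let $\lambda\in\Irr(H).$
\begin{itemize}
\item[(i)] If $\lambda^G$ is weakly homogeneous, then $O_p(H)\leq\Ker(\lambda).$
\item[(ii)] If $\lambda^G$ is homogeneous, then it is irreducible.
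\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma$ be the characteristic function of the set of $p$-elements of $G.$ Alvis--Curtis duality is an isometry which permutes $\Irr(G)$ up to signs and maps the regular character to $|G|_{p'}\gamma$ \cite[Chapters 8 and 9]{DM}. Hence $(\chi,\gamma)\neq 0$ for every $\chi\in\Irr(G).$ This number is constant on $\Aut(G)$-orbits, so $(\lambda,\gamma_H)=(\lambda^G,\gamma)\neq 0.$ As $\gamma_H$ is constant on the cosets of $O_p(H),$ part (i) follows.

Now let $\lambda^G=m\chi.$ By (i) we may write $\lambda^G=R_L^G(\lambda)$ for a standard Levi subgroup $L.$ Let $(L_0,\sigma)$ be a cuspidal pair below $\lambda,$ with $L_0\leq L$ standard, and let $W_L(\sigma)\leq W_G(\sigma)$ be its relative Weyl groups. In the reflection representation of the Weyl group of the $BN$-pair of $G,$ let $E$ be the orthogonal complement of the roots of $L_0.$ Then $W_G(\sigma)$ acts faithfully on $E,$ and $W_L(\sigma)$ is the stabilizer of a nonzero vector $v\in E.$

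By the Howlett--Lehrer comparison theorem \cite[Theorem 3.2.7]{GM}, $R_L^G$ corresponds on this series to induction from $W_L(\sigma)$ to $W_G(\sigma).$ So an irreducible character of $W_L(\sigma)$ induces to $m$ times an irreducible character. A reflection $t$ with $tv\neq v$ is determined by $tv,$ so it is the only reflection in $tW_L(\sigma).$ Lemma \ref{coset} now shows that every reflection in $W_G(\sigma)$ fixes $v.$

If $G$ is a Suzuki or Ree group, then $\dim E\leq 2.$ So $W_G(\sigma)$ contains at most one reflection and is cyclic, which gives $m=1.$ Otherwise take a regular embedding $\bG\leq\tilde{\bG}$ and choose $\tilde\lambda\in\Irr(\tilde L)$ above $\lambda.$ It lies in the series of a cuspidal character $\tilde\sigma$ of $\tilde L_0$ above $\sigma.$ Since $Z(\tilde{\bG})$ is connected, $W_{\tilde G}(\tilde\sigma)$ is generated by reflections, and it is a subgroup of $W_G(\sigma)$ (see \cite[8.5, 8.6]{Lusztig84}, \cite[\S12]{Bonnafe} and \cite[\S3]{SFT}). Thus it fixes $v$ and equals $W_{\tilde L}(\tilde\sigma).$ By the comparison theorem, $R_{\tilde L}^{\tilde G}(\tilde\lambda)$ is irreducible. Its restriction to $G$ contains $R_L^G(\lambda)$ and is multiplicity free by \cite[\S10]{Lusztig88}. Hence $m=1.$
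\end{proof}

We recall three facts from \cite[\S\S6, 7]{DL}; see also \cite[Chapter 7]{Carter}. Let $\bK$ be an $F$-stable connected reductive group and let $f$ be a class function on $K.$ For an $F$-stable maximal torus $\bT$ of $\bK,$ put $f_\bT=\sum_{\theta\in\Irr(T)}(f,R_\bT^\bK(\theta))\,\theta.$ Then
\begin{equation}\label{eq1}
f(s)=f_\bT(s)\quad\text{if $s\in T$ and $C_\bK(s)^\circ=\bT,$}
\end{equation}
\begin{equation}\label{eq2}
|K|_p\,f(1)=\sum_{\bT}\varepsilon_\bK\varepsilon_\bT f_\bT(1).
\end{equation}
The sum is over all $F$-stable maximal tori of $\bK,$ and $\varepsilon_\bK,\varepsilon_\bT$ are the usual signs. Finally, if $f$ is an irreducible character, then all $\theta$ occurring in $f_\bT$ are geometrically conjugate, so their number is at most the order of the Weyl group of $\bK.$

For the rest of this section $\bG$ has rank $l,$ its Weyl group has order $w,$ and $\epsilon=1/\dim\bG.$ Implied constants depend only on $l,$ and $q$ is large in terms of $l.$ We call $s\in T$ \emph{generic} if $\alpha(s)^w\neq 1$ for every root $\alpha$ of $\bG$ with respect to $\bT.$

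\begin{lemma}\label{generic}
The proportion of non-generic elements in $T$ is $O(1/q).$
\end{lemma}

\begin{proof}
Let $X$ be the character group of $\bT,$ with a norm invariant under the Weyl group. Then $F$ acts on $X\otimes\mathbb{R}$ as $q$ times an isometry, and the characters trivial on $T$ form the subgroup $(F-1)X.$ If the restriction of $w\alpha$ to $T$ has order $j,$ then $jw\alpha=(F-1)x$ for some nonzero $x\in X.$ So $jw\|\alpha\|\geq(q-1)\|x\|,$ and $j\gg q.$ The kernel of this restriction has index $j$ in $T.$
\end{proof}

\begin{lemma}\label{structure}
Let $H$ be a non-parabolic maximal subgroup of $G.$ Then one of the following holds.
\begin{itemize}
\item[(a)] $H$ has $O(q^{l-\epsilon})$ classes of $p'$-elements.
\item[(b)] $H=\bH^F$ for a proper closed $F$-stable subgroup $\bH$ such that $\bH^\circ$ is reductive of rank $l.$
\end{itemize}
\end{lemma}

\begin{proof}
An $F$-stable connected reductive group of rank $j\leq l$ has $O(q^j)$ semisimple classes in its group of fixed points \cite[\S3.7]{Carter}. Passing to or from a normal subgroup of bounded index, or to a central extension with bounded kernel, changes the number of $p'$-classes by a bounded factor.

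Larsen and Pink \cite[Theorem 0.5]{LP} give a representation of the adjoint group $\bG_{\rm ad},$ defined over $\mathbb{Z}$ and depending only on the root system, with the following property. A finite subgroup $\Gamma$ either stabilizes a subspace which is not $\bG_{\rm ad}$-invariant, or satisfies $(\bG_{\rm ad}^{F_0})'\leq\Gamma\leq\bG_{\rm ad}^{F_0}$ for a Steinberg endomorphism $F_0,$ with $(\bG_{\rm ad}^{F_0})'$ simple. We apply this to the image of $H.$

In the second case, let $q_0$ be the parameter of $F_0.$ Then $|G:H|=O((q/q_0)^{\dim\bG}).$ Every nontrivial irreducible character of $G$ has degree $\gg q$ by \cite{LaS}, so $|G:H|\gg q.$ Hence $q_0=O(q^{1-\epsilon})$ and (a) holds.

In the first case, let $\mathbf{Y}<\bG$ be the stabilizer of the subspace and put $\bH=\bigcap_{i\geq 0}F^i(\mathbf{Y}).$ Then $\bH\leq F(\bH),$ and equality holds because both groups have the same dimension and number of components. Up to inner automorphisms, $F^i$ is a field automorphism composed with one of boundedly many graph isogenies. So all the groups $F^i(\mathbf{Y})$ are defined by equations of bounded degree, and $|\bH:\bH^\circ|=O(1)$ by B\'ezout's theorem. As $q$ is large, $\bH^F\neq G,$ and so $H=\bH^F.$ If $\bH^\circ$ were not reductive, the Borel--Tits theorem would place $\bH$ in a proper $F$-stable parabolic subgroup. So $\bH^\circ$ is reductive. Now (a) holds if its rank is less than $l,$ and (b) holds otherwise.
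\end{proof}

\begin{proposition}\label{bounded}
Theorem \ref{th2} holds.
\end{proposition}

\begin{proof}
We may assume that $q$ is large. Let $\psi=\lambda^G$ have $k$ distinct irreducible constituents. Then each $\psi_\bT$ involves at most $kw$ linear characters. We consider the two cases of Lemma \ref{structure}.

{\bf Case (a).} A class of $G$ meets $T$ in at most $w$ elements, and $|T|\geq(q-1)^l.$ Since $\psi$ vanishes off the conjugates of $H,$ it follows from \eqref{eq1} and Lemma \ref{generic} that $\psi_\bT$ is supported on a proportion $O(q^{-\epsilon})$ of $T.$ By \eqref{eq2}, some $\psi_\bT$ is nonzero. Lemma \ref{uncertainty} gives $k\gg q^\epsilon.$

{\bf Case (b).} Put $\bK=\bH^\circ$ and $\mu=\lambda_K.$ By the Frattini argument $\bH/\bK$ is a section of the Weyl group of $\bG.$ So its order divides $w,$ and $\mu$ has at most $w$ irreducible constituents. For each $F$-stable maximal torus $\bT$ of $\bG,$ define a function on $T$ by
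\[\varphi^\bT(t)=\frac{1}{|H|}\sum_{x\in G,\ \bT^x\leq\bK}\mu_{\bT^x}(t^x).\]
The summand depends only on the coset $xH.$ At most $w$ cosets occur, because $N_\bG(\bT)$ is transitive on the fixed points of $\bT$ in $\bG/\bH.$ So $\varphi^\bT$ involves at most $w^3$ linear characters.

Let $s\in T$ be generic and suppose that $s^x\in H.$ Then $(s^x)^w$ lies in a maximal torus of $\bK.$ This is a maximal torus of $\bG,$ and it equals $\bT^x$ because $s^w$ is regular. Applying \eqref{eq1} in $\bG$ and in $\bK,$ we obtain $\psi_\bT(s)=\psi(s)=\varphi^\bT(s).$

Suppose that $\psi_\bT=\varphi^\bT$ for all $\bT.$ Applying \eqref{eq2} in $\bG$ and in $\bK,$ we get
\[|G|_p\,\psi(1)=\sum_{\bT\leq\bG}\varepsilon_\bG\varepsilon_\bT\varphi^\bT(1)
=|G:H|\sum_{\bT\leq\bK}\varepsilon_\bG\varepsilon_\bT\mu_\bT(1)=\pm|K|_p\,|G:H|\lambda(1).\]
Thus $|G|_p=|K|_p,$ which is impossible since $\bK$ has fewer roots than $\bG.$ So some $\psi_\bT-\varphi^\bT$ is nonzero. It vanishes on all generic elements, and Lemmas \ref{uncertainty} and \ref{generic} give $kw+w^3\gg q.$
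\end{proof}

\section{Classical groups of large dimension}\label{classical}

In this section $G$ is $\mathrm{SL}_n(q),$ $\mathrm{SU}_n(q),$ $\mathrm{Sp}_n(q)$ or a spin group in dimension $n$ over $\f_q,$ with $q$ odd if $G$ is a spin group and $n$ is odd. We assume that $n$ exceeds a suitable absolute constant, while $q$ is arbitrary. Our aim is the following.

\begin{proposition}\label{large}
If $H$ is a non-parabolic maximal subgroup of $G$ and $\lambda\in\Irr(H),$ then $\lambda^G$ is not weakly homogeneous.
\end{proposition}

Let $V_1$ be the natural module, defined over the field $\f$ of order $p^f.$ In the linear case, let $V_2$ be its dual, and give $V=V_1\oplus V_2$ the quadratic form $Q(v+\xi)=\xi(v).$ In the other cases put $V=V_1=V_2.$ So $G$ always preserves a nondegenerate form $\beta$ on $V,$ which in the linear and orthogonal cases is the polar form of a quadratic form $Q.$ In the other two cases, singular means isotropic. The kernel of $G$ on $V$ is a central $p'$-group, so we identify $p$-subgroups of $G$ with their images.

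For a totally singular subspace $Y=\la y_1,\dots,y_e\ra,$ let $\cU(Y)$ be the group of isometries $g$ of $V$ with $[V,g]\leq Y.$ It consists of the maps
\begin{equation}\label{eq3}
v\mapsto v+\sum_{i,j}m_{ij}\beta(v,y_i)y_j,
\end{equation}
where $(m_{ij})$ is symmetric in the symplectic case, skew-hermitian in the unitary case, and alternating otherwise. It is an elementary abelian $p$-group, and it lies in $G$ except possibly in the linear case.

Let $d=1$ in the symplectic and unitary cases, and $d=2$ otherwise. A \emph{root element} is a nontrivial element of $G$ lying in $\cU(S)$ for a totally singular $d$-space $S.$ The set $\mathcal{R}$ of root elements is $\Aut(G)$-invariant. If $g=1+x\in\cU(S)$ is a root element, then $g^{-1}=1-x,$ and $x$ has image $S$ and kernel $S^\perp.$ We call $h\in G$ \emph{small} if $\dim[V,h]\leq 4.$ Root elements are small, and so are products of two of them.

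\begin{lemma}\label{support}
Let $a$ be a semilinear map on $V$ with adjoint $a^*,$ and let $g\in\cU(S)$ be a root element. Suppose that $Y=S+aS$ is totally singular and that $Y$ and $S+a^*S$ have dimension $2d.$ Then $g$ does not commute with $a.$ If $g'\in\mathcal{R}$ and $g^{-1}g'$ commutes with $a,$ then $g'\in\cU(Y).$
\end{lemma}

\begin{proof}
Write $g=1+x,$ $g'=1+x'$ and $S'=[V,g'].$ As $xax=0,$ we have $gag^{-1}-a=xa-ax.$ The map $v\mapsto(xv,xav)$ has kernel $(S+a^*S)^\perp,$ so its image is $S\times S.$ Hence $gag^{-1}-a$ has image $Y.$ This map also equals $g'ag'^{-1}-a=x'a(1-x')-ax',$ whose image lies in $S'+aS'.$ Comparing dimensions gives $S'\leq Y.$
\end{proof}

We use the theorems of Chevalley and Warning \cite[Chapter 6]{LN} in the following form: homogeneous polynomials over $\f_p$ in $j$ variables, with positive degrees summing to $D,$ have at least $p^{j-D}$ common zeros.

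\begin{lemma}\label{CW}
Let $\hat Y$ be totally singular, let $\psi\in\Irr(\cU(\hat Y)),$ and let $y_1,\dots,y_e\colon\f^k\to\hat Y$ be additive maps, where $k>2e^2.$ Then $\psi$ is trivial on $\cU(\la y_1(t),\dots,y_e(t)\ra)$ for some nonzero $t\in\f^k.$
\end{lemma}

\begin{proof}
The matrices allowed in \eqref{eq3} form an $\f_p$-space of dimension at most $fe^2.$ Regard $\psi$ as an $\f_p$-linear functional. For each matrix in a basis, its value on the element \eqref{eq3} is a quadratic form over $\f_p$ in the $fk$ coordinates of $t.$ As $fk>2fe^2,$ these forms have a common nontrivial zero.
\end{proof}

In particular, if $\cU(\hat Y)\leq H$ and $\dim\hat Y$ is large, then for each $e\leq 3$ there is an $e$-space $Y\leq\hat Y$ such that $\cU(Y)$ fixes a nonzero vector of $M.$

\begin{lemma}\label{criteria}
There is an absolute constant $\nu$ such that $\lambda^G$ is not weakly homogeneous if one of the following holds.
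\begin{itemize}
\item[(A)] All small elements of $H$ commute with a semilinear map $a$ on $V$ such that $|(b-c)V_i|\geq|\f|^\nu$ for all $b\in\{a,a^*\},$ $c\in\f$ and $i\in\{1,2\}.$
\item[(B)] The union $\Sigma$ of the spaces $[V,h],$ for small $h\in H,$ has size at most $|\f|^{n/2}.$
\end{itemize}
\end{lemma}

\begin{proof}
Assume (A) and let $k=33.$ We first choose vectors $z_{ij}\in V_i,$ for $1\leq i\leq d$ and $1\leq j\leq k,$ with span $Z,$ such that $\hat Y=Z+aZ$ is totally singular and both $\hat Y$ and $Z+a^*Z$ have dimension $2dk.$ We choose them one at a time. Let $Z'$ be the span of those already chosen, and let $z\in V_i$ be the next one. The condition that $Z'+aZ'+\la z,az\ra$ be totally singular is given by $O(f)$ homogeneous equations of degree at most $2$ over $\f_p.$ So it holds for a proportion at least $|\f|^{-O(1)}$ of $V_i.$ We must also avoid those $z$ for which $z$ or $(b-c)z$ lies in $Z'+bZ'$ for some $b$ and $c.$ These form a proportion at most $|\f|^{O(1)-\nu}.$ The implied constants are absolute, so $z$ exists if $\nu$ is large enough.

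Let $v\in M$ afford a linear character of $\cU(\hat Y)\cap H,$ and extend this character to $\psi\in\Irr(\cU(\hat Y)).$ Apply Lemma \ref{CW} to $y_i(t)=\sum_jt_jz_{ij}$ and $y_{d+i}(t)=ay_i(t),$ for $1\leq i\leq d.$ For the resulting $t,$ put $S=\la y_1(t),\dots,y_d(t)\ra$ and $Y=S+aS.$ Then $\cU(Y)\cap H$ fixes $v.$ Let $1\neq g\in\cU(S).$ This is a root element of $G,$ also in the linear case, because $y_i(t)\in V_i.$ By Lemma \ref{support}, $g\notin H$ and $\mathcal{R}\cap gH\subseteq\cU(Y).$ Now Lemma \ref{coset} applies.

Assume (B). Every $G$-orbit of nonzero singular vectors has size at least $|\f|^{n-3}.$ Averaging over conjugates, we find a root element $g=1+x\in\cU(S)$ with $S\cap\Sigma=\{0\}.$ Then $g\notin H.$ Let $g'=1+x'\in\cU(S')$ be another root element. If $S'=S,$ then $0\neq(x'-x)V\leq S.$ If not, then $(x'-x)v=-xv\neq 0$ for $v\in S'^\perp\setminus S^\perp.$ In both cases $[V,g^{-1}g']=g^{-1}(x'-x)V$ meets $S$ nontrivially, so $g^{-1}g'\notin H.$ Thus $\mathcal{R}\cap gH=\{g\},$ and Lemma \ref{coset} applies again.
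\end{proof}

By Aschbacher's theorem (see \cite{KL}), $H$ belongs to one of the classes $\cC_1,\dots,\cC_8$ or $\mathcal{S}.$

\begin{lemma}\label{irreducible}
Proposition \ref{large} holds if $H\notin\cC_1.$
\end{lemma}

\begin{proof}
With one exception, we verify (A) or (B) of Lemma \ref{criteria}. In the linear case, a linear map $a$ on $V_1$ is extended to $V$ by its transpose on $V_2.$ If $h$ is small and $y\in\GL(V_1),$ then $[h,y]-1$ has rank at most $8$ on $V_1.$ This gives the following observation.
\begin{itemize}
\item[$(*)$] If $H$ normalizes $N_0\leq\GL(V_1),$ and $y-1$ has rank greater than $8$ for all $1\neq y\in N_0,$ then the small elements of $H$ centralize $N_0.$
\end{itemize}

{\bf Class $\cC_2.$} Here $H$ permutes the summands of a decomposition of $V_1$ into $t\geq 2$ subspaces of equal dimension. If this dimension exceeds $4,$ then a small element stabilizes every summand. So (A) holds for the projection onto the sum of $\lfloor t/2\rfloor$ summands. Otherwise a small element acts trivially on all but at most $8$ summands. Then $|\Sigma|\leq n^8|\f|^{64}$ and (B) holds.

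{\bf Classes $\cC_3$ and $\cC_4.$} In $\cC_3,$ let $N_0$ be the multiplicative group of the extension field normalized by $H.$ In $\cC_4,$ where $V_1=A\otimes B$ with $2\leq\dim A\leq\dim B,$ let $N_0=\GL(A)\otimes 1.$ For $y\in N_0$ and $c\in\f,$ the map $y-c$ is zero or has rank at least $\sqrt n.$ By $(*),$ any nonscalar $a\in N_0$ satisfies (A).

{\bf Class $\cC_5.$} In a suitable basis of $V_1,$ each $h\in H$ is $ch_0,$ where $c\in\f^\times$ and $h_0$ is a matrix over a proper subfield $\f_0.$ If $h$ is small, then $c^{-1}$ is an eigenvalue of $h_0$ of multiplicity greater than $n/2,$ so $c\in\f_0.$ Let $a$ apply a generator of $\mathrm{Gal}(\f/\f_0)$ to the coordinates in this basis, and in the dual basis if $G$ is linear. For $b\in\{a,a^*\},$ the kernel of $b-c$ on $V_i$ has at most $|\f_0|^n\leq|\f|^{n/2}$ elements. So (A) holds.

{\bf Classes $\cC_6$ and $\cC_7.$} Let $N_0$ be the group of symplectic type normalized by $H,$ or the tensor product of the general linear groups of the tensor factors, respectively. A nonscalar $y\in N_0$ has a commutator $[y,y']$ which is a nontrivial scalar in the first case, and a nontrivial element of a single factor in the second. Hence $y-1$ has rank at least $\sqrt n/2.$ As $N_0$ is absolutely irreducible, $(*)$ shows that small elements of $H$ act as scalars. So $\Sigma=\{0\}.$

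{\bf Class $\cC_8.$} In the linear case, $H$ consists of similarities of a nondegenerate bilinear or hermitian form on $V_1.$ A small similarity is an isometry, since the form is nonzero on its fixed space. Let $a$ act on $V_1$ as the bijection $V_1\to V_2$ defined by the form, and on $V_2$ as its inverse. Then (A) holds.

Otherwise $G=\mathrm{Sp}_n(q)$ with $q$ even, and $H$ is the stabilizer of a quadratic form $Q$ with polar form $\beta.$ The root elements are the maps $t_u\colon v\mapsto v+\beta(v,u)u$ with $u\neq 0,$ and
\[Q(t_uv)=Q(v)+(Q(u)+1)\beta(v,u)^2.\]
Choose $u$ with $Q(u)=0,$ so that $t_u\notin H.$ If $t_{u'}\in t_uH,$ then $(Q(u')+1)\beta(v,u')^2=\beta(v,u)^2$ for all $v.$ So $u'\in\la u\ra,$ and then $u'=u.$ Now apply Lemma \ref{coset}.

{\bf Class $\mathcal{S}.$} We use a theorem of Guralnick and Saxl \cite[Theorem 7.1]{GS}, in the form given in \cite[Theorem 2.18]{Burness}. Either all eigenspaces of nonscalar elements of $H$ on $V_1$ have codimension greater than $\sqrt n/2,$ or $H$ acts on $V_1$ as a subgroup of $\f^\times\times\Sym_j$ on the fully deleted permutation module, where $j\in\{n+1,n+2\}.$ In the first case $\Sigma=\{0\}.$ In the second, let $c\pi$ be small. Then $\pi$ has an eigenspace of codimension at most $6$ on the permutation module, so it has at least $j-6$ cycles. Thus $\pi$ moves at most $12$ points and $c=1.$ So $|\Sigma|\leq(n|\f|)^{O(1)}$ and (B) holds.
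\end{proof}

In the remaining cases $G$ is not linear, and $H$ is the stabilizer of a subspace $W.$ Either $W$ is nondegenerate and $\dim W\leq n/2,$ or $G$ is orthogonal, $q$ is even and $W$ is a nonsingular $1$-space.

\begin{lemma}\label{isotropic}
Proposition \ref{large} holds if $W$ contains a totally singular $d$-space $S_1.$
\end{lemma}

\begin{proof}
By Lemma \ref{CW}, there is a totally singular $d$-space $S_2\leq W^\perp$ such that $\cU(S_2)$ fixes some nonzero $v\in M.$ We may assume that $v$ affords a linear character $\psi$ of $\cU(S_1).$ Let $Y=S_1\oplus S_2,$ let $S\leq Y$ be the graph of an isomorphism $S_1\to S_2,$ and let $1\neq g\in\cU(S).$ Lemma \ref{support}, applied to the orthogonal projection onto $W,$ gives $g\notin H$ and $\mathcal{R}\cap gH\subseteq\cU(Y).$

Split the matrix of $g$ in \eqref{eq3} into its two diagonal blocks and its off-diagonal part, and write $g=1+x_1+x_{12}+x_2$ accordingly. Since $\cU(Y)\cap H=\cU(S_1)\times\cU(S_2),$ the set $\cU(Y)\cap gH$ consists of the elements $1+tx_1+x_{12}+t'x_2$ with $t,t'\in\f_q.$ Computing a determinant if $d=1$ and a Pfaffian if $d=2,$ we see that such an element is a root element exactly when $tt'=1.$ So the sum in Lemma \ref{coset} multiplies $v$ by $\sum_{t\neq 0}\psi(1+(t-1)x_1).$ This number is $q-1$ or $-\psi(1-x_1),$ and hence is nonzero.
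\end{proof}

\begin{lemma}\label{anisotropic}
Proposition \ref{large} holds if $W$ contains no totally singular $d$-space.
\end{lemma}

\begin{proof}
Here $G$ is orthogonal, or $G$ is unitary and $\dim W=1.$ Suppose that $\lambda^G$ is weakly homogeneous. Let $\cD$ be the $\Aut(G)$-invariant set of $p$-elements $g$ for which $[V,g]$ is a totally singular $2$-space.

Let $u\in W^\perp$ be a nonzero singular vector, and let $R$ be the unipotent radical of the stabilizer of $\la u\ra.$ Put $R_0=\cU(\la u\ra),$ which is trivial in the orthogonal case. We identify $R/R_0$ with $E=u^\perp/\la u\ra,$ where $e\in E$ acts on $u^\perp$ by $v\mapsto v+\beta(v,e)u.$ The space $W$ embeds in $E.$ The group $R\cap H$ is the preimage of the orthogonal complement $A$ of $W$ in $E,$ and $\cD\cap R$ is the preimage of the set of nonzero singular vectors.

{\bf Step 1.} \emph{If $g\in R\setminus H,$ then $\cD\cap gH\subseteq R.$}

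Let $g$ have image $e\in E,$ and let $gh=1+x\in\cD$ with $h\in H.$ For $w\in W$ we have $xw=(hw-w)+\beta(hw,e)u.$ So $[W,h]$ is totally singular. An isometry of a nondegenerate quadratic space cannot have a singular $1$-space as its commutator space, so the hypothesis on $W$ forces $[W,h]=0.$ Thus $xW=\la u\ra.$ It follows that the $2$-space $xV$ contains $u$ and is not orthogonal to $W,$ whence $xV\cap W^\perp=\la u\ra.$ For $v\in u^\perp$ and $w\in W,$ we have $\beta(xv,w)=-\beta(v,xw)=0.$ So $x(u^\perp)\leq\la u\ra$ and $xu=0,$ which shows that $gh\in R.$

We now regard $E$ as a nondegenerate quadratic space over $\f_q$ with polar form $(\,,),$ taking $Q(e)=\beta(e,e)$ in the unitary case. Fix a nontrivial additive character $\omega$ of $\f_q.$ Let $\psi$ be a linear character of $A=(R\cap H)/R_0$ occurring in $M.$ Its extensions to $E$ are the maps $e\mapsto\omega((e,y)),$ where $y$ runs over a coset $y_0+W.$

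{\bf Step 2.} \emph{The coset $y_0+W$ does not contain both singular and nonsingular vectors.}

Let $\Phi(y)=\sum_{Q(e)=0}\omega((e,y)).$ For $y\in y_0+W,$ Step 1 and Lemma \ref{coset} show that each coset of $A$ other than $A$ contributes zero to this sum. So $\Phi$ is constant on $y_0+W.$ The singular vectors generate $E,$ so $\Phi(y)\neq\Phi(0)$ for $y\neq 0.$ Hence $0\notin y_0+W.$ For $y\neq 0,$ completing the square gives
\[q\,\Phi(y)=\sum_{t\in\f_q^\times}\gamma_t\,\omega(-Q(y)/t),\qquad\text{where }\gamma_t=\sum_{e\in E}\omega(tQ(e))\neq 0.\]
If $\dim_{\f_q}E$ is even, then $\gamma_t=\gamma_1.$ The sum is then $(q-1)\gamma_1$ for singular $y$ and $-\gamma_1$ otherwise. If the dimension is odd, then $\gamma_t=\eta(t)\gamma_1,$ where $\eta$ is the quadratic character. The sum is then zero exactly when $y$ is singular. The claim follows.

{\bf Step 3.} \emph{We can choose $u$ and $\psi$ so as to contradict Step $2.$}

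Assume first that $\dim_{\f_q}W\geq 2.$ By Lemma \ref{CW} we can choose $u$ so that $R_0$ has a nonzero fixed vector on $M,$ and then some $\psi$ exists. Since $W$ is nondegenerate, we may take $y_0\in A.$ Now $Q$ takes every value on $W,$ and therefore also on $y_0+W.$

Next let $G$ be orthogonal, $W=\la w\ra$ and $q$ even. Then $H$ is the symplectic group of $w^\perp/\la w\ra,$ and the subgroup $W$ of $A$ is its group of transvections with center $u.$ Every point of $w^\perp/\la w\ra$ arises from some $u.$ So by Lemma \ref{CW}, applied in this symplectic group, we can choose $u$ and $\psi$ with $\psi$ trivial on $W.$ Then $(y_0,w)=0,$ and $Q(y_0+cw)=Q(y_0)+c^2Q(w)$ takes every value.

Finally let $G$ be orthogonal, $W=\la w\ra$ and $q$ odd. Choose a totally singular $3$-space $Y\leq W^\perp$ such that $\cU(Y)$ has a nonzero fixed vector on $M,$ and put $Y'=Y^\perp\cap W^\perp.$ Modulo $\cU(Y),$ the unipotent radical of the stabilizer of $Y$ in $\Omega(W^\perp)$ is the abelian group $Y\otimes(Y'/Y).$ So some vector of $M$ affords a character $u\otimes e\mapsto\omega((e,\phi u))$ of this group, where $\phi\colon Y\to Y'/Y$ is linear. The ternary quadratic form $Q\circ\phi$ has a nontrivial zero $u.$ For this $u,$ the subgroup $Y'/\la u\ra$ of $A$ maps onto $u\otimes(Y'/Y).$ Hence some $\psi$ occurring in $M$ agrees with $e\mapsto\omega((e,\phi u))$ on $Y'/\la u\ra.$ Taking $y_0\in A,$ we find that $y_0$ lies in $Y'/\la u\ra$ and has image $\phi u$ in $Y'/Y.$ So $y_0$ is singular, while $y_0+w$ is not.
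\end{proof}

Lemmas \ref{irreducible}, \ref{isotropic} and \ref{anisotropic} together prove Proposition \ref{large}.

\section{Alternating groups}\label{alternating}

This section is devoted to the following result.

\begin{proposition}\label{alt}
The conclusion of Theorem \ref{th1}, including the converse, holds for $\Alt_n$ and $2.\Alt_n$ whenever $n\geq 17.$
\end{proposition}

We may take $G=2.\Alt_n,$ with center $\la z\ra.$ Let $\hat G$ be the double cover of $\Sym_n$ in which transpositions lift to involutions, and let $|y|\in\{0,1\}$ be the parity of $y\in\hat G.$ There are lifts $[i,j]$ of the transpositions such that $[j,i]=z[i,j]$ and $y[i,j]y^{-1}=z^{|y|}[yi,yj]$ \cite[\S13.1]{Kleshchev}. We apply Lemma \ref{coset} to the class $\cD$ of elements of order $3$ which lift $3$-cycles.

\begin{lemma}\label{twoblocks}
If $H$ is maximal and $\lambda^G$ is homogeneous, then $H$ is the stabilizer of a subset or of a bisection.
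\end{lemma}

\begin{proof}
If $H$ is primitive, then every nontrivial element of $H/\la z\ra$ moves at least $2(\sqrt n-1)>6$ points \cite{LS}. So $\cD\cap gH=\{g\}$ for $g\in\cD,$ contrary to Lemma \ref{coset}.

Suppose that $H$ is the stabilizer of a partition into at least three blocks of size $k\geq 2.$ Let $g\in\cD$ lift $(a\,b\,c),$ where $a,b,c$ lie in distinct blocks. Any element of $\cD\cap gH$ must move one point in each of these three blocks. If $k\geq 3,$ the image partition determines these points and their images, so $\cD\cap gH=\{g\}.$ If $k=2$ and the blocks are $\{a,a'\},$ $\{b,b'\}$ and $\{c,c'\},$ then $\cD\cap gH=\{g,g'\},$ where $g'$ lifts $(a'\,c'\,b').$ Then $g^{-1}g'$ has order $3,$ so $1+g^{-1}g'$ is invertible. Both cases contradict Lemma \ref{coset}.
\end{proof}

Let $\Delta$ be a subset of size $k\leq n/2,$ with complement $\Delta',$ and let $K_0$ be its stabilizer in $\hat G.$ Let $K=K_0$ if $k<n/2,$ and let $K$ be the stabilizer of $\{\Delta,\Delta'\}$ otherwise. We may now assume that $H=K\cap G,$ and we put $H_0=K_0\cap G.$ Let $\Lambda\in\Irr(K)$ lie above $\lambda,$ and let the partitions $\mu$ of $k$ and $\nu$ of $n-k$ label a constituent of $\Lambda_{K_0}.$

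\begin{lemma}\label{shapes}
Suppose that $\lambda^G$ is homogeneous.
\begin{itemize}
\item[(i)] If $z\in\Ker(\lambda),$ then $\mu=(a^b)$ and $\nu=(c^d)$ with $a-b=d-c.$
\item[(ii)] If $z\notin\Ker(\lambda),$ then $\mu=\delta_s$ and $\nu=\delta_r$ for some $r\geq s\geq 1.$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i\in\Delta$ and $j\in\Delta',$ and consider the Jucys--Murphy elements
\[X=\sum_{l\in\Delta\setminus\{i\}}[l,i],\qquad Y=\sum_{l\in\Delta'\setminus\{j\}}[l,j].\]
The $3$-cycles taking $\Delta$ to $(\Delta\setminus\{i\})\cup\{j\}$ are the products $(i\,j)(l\,i)$ and $(i\,j)(l\,j),$ with $l$ as in these two sums. Their lifts in $\cD$ form the intersection of $\cD$ with a coset of $H.$ The elements $[i,j][l,i]$ and $z[i,j][l,j]$ are all conjugate in $\hat G.$ So the sum of these lifts is
\begin{equation}\label{eq4}
[i,j](X+zY),\quad\text{up to a factor }z.
\end{equation}
By Lemma \ref{coset}, $X+zY$ annihilates the subspace $1\otimes M$ of $\hat M=\mathbb{C}K\otimes_{\mathbb{C}H}M.$ A lift of a transposition of $\Delta'\setminus\{j\}$ commutes with $X+zY$ up to a factor $z.$ So $X+zY$ annihilates all of $\hat M.$

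In case (i), the eigenvalues of $X+Y$ on the constituent labeled by $(\mu,\nu)$ are all the sums of the content of a removable box of $\mu$ and the content of a removable box of $\nu$ \cite[Chapter 2]{Kleshchev}. Distinct removable boxes have distinct contents, and (i) follows.

In case (ii), $X$ and $Y$ anticommute on $\hat M,$ so $X^2+Y^2=(X-Y)^2=0$ there. Both are self-adjoint, so both vanish on $\hat M.$ On a spin module labeled by $\mu,$ the eigenvalues of $X^2$ are the numbers $\mu_l(\mu_l-1)/2,$ where $\mu_l$ runs over the parts which can be lowered by one so that the nonzero parts remain distinct \cite{VS}. So only a part equal to $1$ can be lowered, and $\mu$ is a staircase. The same holds for $\nu.$
\end{proof}

\begin{lemma}\label{ordinary}
Proposition \ref{alt} holds for the characters which are trivial on $z.$
\end{lemma}

\begin{proof}
Suppose that $\lambda^G$ is homogeneous. The restriction of $\Lambda^{\hat G}$ to $G$ is a sum of conjugates of $\lambda^G,$ so $\Lambda^{\hat G}$ has at most two distinct constituents. Let $\mu,\nu$ be as in Lemma \ref{shapes}(i). By the Littlewood--Richardson rule, the product $s_\mu s_\nu$ of Schur functions is multiplicity free, and its constituents are indexed by the partitions $\tau$ inside a rectangle with sides $\min(a,c)$ and $\min(b,d).$

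If $\mu=\nu,$ then $\mu=(a^a)$ with $a\geq 3,$ and $\Lambda^{\hat G}$ corresponds to the symmetric or the exterior square of $s_\mu.$ The constituents of $s_\mu^2$ are divided between these two according to the parity of $|\tau|$ (see \cite{CL} and \cite[\S3]{BBP}). So each has more than two constituents, a contradiction.

Thus $\mu\neq\nu,$ and $\Lambda^{\hat G}$ corresponds to $s_\mu s_\nu.$ Hence $\min(a,c)=\min(b,d)=1.$ As $a-b=d-c,$ either $\mu=(1)$ and $\nu=(c^c),$ or $\{\mu,\nu\}=\{(k),(1^k)\}.$ In both cases $\Lambda^{\hat G}$ is the sum of two characters labeled by distinct conjugate partitions, one of which is $(c+1,c^{c-1})$ or $(k+1,1^{k-1}),$ respectively. So it restricts to $G$ as $2\chi$ with $\chi$ irreducible. Also $\Lambda$ is fixed by multiplication with the sign character, so $\Lambda_H$ has two constituents. Each of them induces to $\chi.$ This gives case $(2)$ and its converse.
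\end{proof}

We recall some results of Schur; see \cite{Stembridge}. A partition $\mu$ of $k$ with $\ell$ distinct parts is called even or odd according to the parity of $k-\ell.$ Let $g_\mu$ be the number of standard shifted tableaux of shape $\mu,$ and let $\rho_\mu$ be a spin representation of $2.\Sym_k$ labeled by $\mu.$ It has degree $2^{\lfloor(k-\ell)/2\rfloor}g_\mu.$
\begin{itemize}
\item If $\mu$ is even, there is an operator $J_\mu$ with $J_\mu^2=1$ which commutes with the even elements and anticommutes with the odd ones. The function $\mathrm{tr}(J_\mu\rho_\mu(y))$ vanishes unless $y$ has cycle type $\mu,$ and there its absolute value is $(\prod\mu_l)^{1/2}.$ For $k>1$ it is the difference of the two characters of $2.\Alt_k$ labeled by $\mu.$
\item If $\mu$ is odd, then $\rho_\mu$ is irreducible on $2.\Alt_k.$ For odd $y,$ the trace of $\rho_\mu(y)$ vanishes unless $y$ has cycle type $\mu,$ and there its absolute value is $(\frac12\prod\mu_l)^{1/2}.$
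\end{itemize}

Write elements of $K_0$ as $y_1y_2,$ with $y_1$ supported on $\Delta$ and $y_2$ on $\Delta'.$ If $\mu$ and $\nu$ are both even, or both odd, the spin representation $\rho$ of $K_0$ labeled by $(\mu,\nu)$ is given, respectively, by
\begin{align*}
\rho(y_1y_2)&=\rho_\mu(y_1)J_\mu^{|y_2|}\otimes\rho_\nu(y_2),& J&=J_\mu\otimes J_\nu,\\
\rho(y_1y_2)&=\rho_\mu(y_1)\otimes\rho_\nu(y_2)\otimes\sigma_1^{|y_1|}\sigma_2^{|y_2|},& J&=1\otimes 1\otimes\sigma_3,
\end{align*}
where the $\sigma_l$ are the Pauli matrices. The eigenspaces of $J$ afford the two constituents of $\rho$ on $H_0.$ Their difference $\mathrm{tr}(J\rho)$ vanishes unless $y_1$ and $y_2$ have cycle types $\mu$ and $\nu.$ If $\mu$ and $\nu$ have different parities, the representations labeled by $(\mu,\nu)$ have degree $\deg\rho_\mu\deg\rho_\nu$ and are irreducible on $H_0.$

\begin{lemma}\label{spin}
Proposition \ref{alt} holds for the faithful characters of $G.$
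\end{lemma}

\begin{proof}
By Lemma \ref{shapes}, we may assume that $\mu=\delta_s$ and $\nu=\delta_r.$ Put $\kappa=\delta_r+\delta_s,$ and let $\lambda_0$ be an irreducible constituent of $\lambda_{H_0}.$ The labels of the constituents of $\lambda_0^G$ are the partitions occurring in the product $P_\mu P_\nu$ of Schur $P$-functions \cite[\S8]{Stembridge}.

We need the known identity $P_\mu P_\nu=P_\kappa$ (compare \cite{Bessenrodt}), which can be seen as follows. For staircases the elements \eqref{eq4} act as zero for all $i$ and $j.$ So the class sum of $\cD$ acts as a scalar on the module affording $\lambda_0^G.$ Summing the squares of the Jucys--Murphy elements shows that its eigenvalue on a character labeled by $\pi$ determines $\sum\pi_l^3.$ Now $P_\kappa$ occurs in $P_\mu P_\nu$ with coefficient $1.$ Any other $\pi$ which occurs is dominated by $\kappa,$ so it would have a smaller sum of cubes. The identity follows.

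Comparing the coefficients of $x_1\cdots x_n$ gives $\binom nkg_\mu g_\nu=2^sg_\kappa.$ The degree of $\lambda_0$ is $2^{\lfloor(n-r-s-1)/2\rfloor}g_\mu g_\nu,$ and the characters of $G$ labeled by $\kappa$ have degree $2^{\lfloor(n-r-1)/2\rfloor}g_\kappa.$ Counting with multiplicity, we conclude that
\begin{equation}\label{eq5}
\text{$\lambda_0^G$ has $2^{\lfloor s/2\rfloor}$ constituents if $n-r$ is odd or $s$ is even.}
\end{equation}

{\bf Case 1.} $r>s.$ Here $\lambda=\lambda_0.$ If $n-r$ is odd, then $\kappa$ labels a single character of $G,$ and \eqref{eq5} gives case $(3)$ and its converse. If $n-r$ is even, then $\kappa$ labels two $\hat G$-conjugate characters, which differ on elements of cycle type $\kappa.$ But $\lambda$ and its $K$-conjugate can differ only on elements with $r+s$ cycles, whereas $\kappa$ has $r$ parts. So $\lambda^G$ is not homogeneous.

{\bf Case 2.} $r=s.$ Let $\tau\in K$ lift an involution which interchanges $\Delta$ and $\Delta',$ and use $\tau$ to identify the two factors of $K_0.$ Then $\rho$ extends to a representation of $K$ affording $\Lambda.$ Up to a root of unity, $\rho(\tau)$ is the following operator. If $\mu$ is even, it is the signed flip $u\otimes v\mapsto(-1)^{|u||v|}v\otimes u,$ where the grading is given by $J_\mu.$ If $\mu$ is odd, it is the ordinary flip tensored with $(\sigma_1+\sigma_2)/\sqrt2.$ Thus $J\rho(\tau)=(-1)^{k-r}\rho(\tau)J,$ while $|\tau|\equiv k\pmod 2.$

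Suppose that $r$ is odd. Then the elements of $H\setminus H_0$ anticommute with $J,$ so $\lambda=\lambda_0^H.$ As $n-r=r^2$ is odd, \eqref{eq5} gives $\lambda^G=2^{(r-1)/2}\chi.$

Suppose that $r$ is even. Then $J$ commutes with $H$ and anticommutes with $K\setminus H.$ So $\Lambda_H=\lambda+\lambda',$ where $\lambda$ extends $\lambda_0$ and $f=\lambda-\lambda'=\pm\mathrm{tr}(J\rho).$ Let $\chi^\pm$ be the two characters labeled by $\kappa.$ By \eqref{eq5},
\[\lambda^G=m^+\chi^++m^-\chi^-,\qquad m^++m^-=2^{r/2-1},\]
and $f^G=(m^+-m^-)(\chi^+-\chi^-).$ Let $x=y_1\tau,$ where $y_1$ has cycle type $\delta_r$ on $\Delta.$ Then $x\in H$ has cycle type $\kappa.$ The description of $\rho(\tau)$ shows that $|f(x)|$ equals $|\mathrm{tr}(J_\mu\rho_\mu(y_1))|$ or $\sqrt2\,|\mathrm{tr}\,\rho_\mu(y_1)|.$ In both cases $|f(x)|=\sqrt{r!}.$

We compute $f^G(x)$ as a sum over the bisections fixed by $x.$ Those whose halves are preserved contribute zero, since $x$ does not have $2r$ cycles. There are $2^{r-1}$ bisections whose halves are interchanged, and the products of cycles of $x$ permute them transitively. If $t$ lifts such a product, then $x^t=z^{|t|}x,$ because each cycle is an odd permutation and there are $r-1$ others. Multiplication by $z$ changes the sign of $f,$ and so does conjugation by an odd element of $K.$ Therefore each of these bisections contributes $f(x),$ and
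\[|m^+-m^-|=\frac{|f^G(x)|}{|\chi^+(x)-\chi^-(x)|}=\frac{2^{r-1}\sqrt{r!}}{\sqrt{2^r\,r!}}=2^{r/2-1}.\]
So $\lambda^G$ and $\lambda'^G$ are $2^{r/2-1}\chi^+$ and $2^{r/2-1}\chi^-$ in some order. This gives case $(4)$ and its converse.
\end{proof}

Lemmas \ref{ordinary} and \ref{spin} together prove Proposition \ref{alt}.

\section{Proofs of the main results}\label{final}

Theorem \ref{th2} is Proposition \ref{bounded}. The other results rest on the following statement.

\begin{proposition}\label{allLie}
Let $G$ be a quasisimple group of Lie type in characteristic $p,$ of sufficiently large order. If $H$ is maximal in $G$ and $\lambda^G$ is weakly homogeneous, then $H$ is parabolic and $O_p(H)\leq\Ker(\lambda).$
\end{proposition}

\begin{proof}
Since $|G|$ is large, the universal covering group of $G$ is $\bG^F$ with $\bG$ simply connected. Automorphisms lift to this group, so we may assume that $G=\bG^F.$ If the rank of $\bG$ exceeds a suitable absolute constant, then $H$ is parabolic by Proposition \ref{large}. Otherwise $q$ is large, and $\lambda^G$ has at most $|\mathrm{Out}(G)|=O(\log q)$ distinct constituents. So $H$ is parabolic by Theorem \ref{th2}. Now apply Proposition \ref{parabolic}(i).
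\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By the classification of finite simple groups, we can choose $N$ so that $G/Z(G)$ is alternating of degree at least $17,$ or $G$ satisfies the hypothesis of Proposition \ref{allLie}. The first case is Proposition \ref{alt}. In the second, Propositions \ref{allLie} and \ref{parabolic}(ii) show that $(1)$ holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A character $\chi$ is m.i if and only if it occurs in Theorem \ref{th1}, and it is imprimitive if and only if it occurs there with $m=1.$ For simple groups only $(1)$ and $(2)$ arise. In $(3)$ and $(4),$ the label of $\chi$ has $r$ parts and largest part $r+s,$ so it determines $r,$ $s$ and $m.$ In $(3),$ we have $m=1$ exactly when $s=1.$ In $(4),$ we have $r(r+1)\geq 17,$ so $m>1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\lambda^X=m\chi,$ and put $D=H\cap S.$ As $X=HS,$ we have $(\lambda_D)^S=m\chi_S,$ which is weakly homogeneous by Clifford's theorem. Let $P$ be a maximal subgroup of $S$ containing $D.$ Every irreducible constituent of $(\lambda_D)^P$ induces to a weakly homogeneous character of $S.$ By Proposition \ref{allLie}, $P$ is parabolic and $O_p(P)\leq\Ker((\lambda_D)^P)\leq D.$ Hence $O_p(D)\neq 1.$ The maximality of $H$ gives $H=N_X(O_p(D)),$ so $D=N_S(O_p(D)).$ By the Borel--Tits theorem, $D$ is parabolic.
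\end{proof}

\end{document}
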